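\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}

\title{Rainbow cycles in balanced colorings of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[section]

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Tuza asked whether a graph with $e$ edges must have a rainbow copy in a large complete graph colored with $e+1$ colors, when every vertex sees all colors about equally often. We settle this problem for $C_6$ and $2K_3$, two of the three graphs they singled out when posing its $e$-color version. The answer is positive for $C_6$ and negative for $2K_3$. In fact, we determine what happens for every number $k$ of colors: a rainbow $C_6$ is forced precisely when $k=7$ or $k\geq 9$, and a rainbow $2K_3$ precisely when $k\geq 9$. If every vertex sees all colors exactly equally often, a rainbow $C_6$ is forced for all $k\geq 7$.

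For cycles of arbitrary length, we show that three spare colors always suffice, whereas two spare colors fail for infinitely many lengths.
\end{abstract}

\section{Introduction}
A subgraph of an edge-colored graph is \emph{rainbow} if its edges have distinct colors. A complete graph contains any fixed graph as a rainbow subgraph if no color is used on more than a small fraction of the edges at any vertex (see \cite{AJMP}). Much less is known when the number of colors is barely larger than the number of edges of the graph we are looking for. Erd\H{o}s and Tuza \cite{ET} proposed to study this situation when the colors are evenly spread at every vertex.

\begin{definition}
A $k$-edge-coloring of $K_n$ is \emph{$\ep$-balanced} if every vertex is incident to at least $(1-\ep)n/k$ edges of each color. It is \emph{completely balanced} if every vertex is incident to exactly $(n-1)/k$ edges of each color. A graph $F$ is \emph{$k$-forced} if there is an $\ep>0$ such that, for all large $n$, every $\ep$-balanced $k$-edge-coloring of $K_n$ contains a rainbow copy of $F$.
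\end{definition}

\begin{problem}[\cite{ET,Erdos}]\label{prob}
Let $F$ be a graph with $e$ edges.
\begin{enumerate}[(a)]
\item Does every completely balanced $e$-edge-coloring of a sufficiently large complete graph contain a rainbow $F$?
\item Is $F$ $(e+1)$-forced?
\end{enumerate}
\end{problem}

Part (b) is also stated in the literature with $\lfloor (n-1)/(e+1)\rfloor$ edges of each color at each vertex. Our answers to it hold in both formulations.

Erd\H{o}s and Tuza treated the triangle, and named $K_4$, $C_6$ and $2K_3$ (two vertex-disjoint triangles) as the simplest candidates for a counterexample to (a). Erd\H{o}s \cite{Erdos} later highlighted the cases of $C_6$ and $K_4$, and Tuza \cite{Tuza} repeated both questions, expecting a positive answer to (b). Axenovich and Clemen \cite{AC} showed that (a) fails for most cliques, and that (b) fails for $K_q$ when $q\geq 8$ and $q\equiv 0,1\pmod 4$. Clemen and Wagner \cite{CW} showed that (a) fails for $K_4$. As far as we know, neither question has been answered for $C_6$ or for $2K_3$.

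\subsection{Cycles of arbitrary length}
Our first result determines how many spare colors are needed for a statement that covers all cycles and all larger numbers of colors.

\begin{theorem}\label{thm:cycles}
For all $\ell\geq 3$ and $k\geq \ell+3$, the cycle $C_\ell$ is $k$-forced. If $\ell\geq 6$ and $\ell+2$ is a power of two, then $C_\ell$ is not $(\ell+2)$-forced.
\end{theorem}

\subsection{Hexagons and pairs of triangles}
For $C_6$ we can decide every number of colors. The outcome shows that being $k$-forced is not monotone in $k$.

\begin{theorem}\label{thm:hexagon}
The cycle $C_6$ is $k$-forced if and only if $k=7$ or $k\geq 9$. In particular, Problem~\ref{prob}(b) has a positive answer for $C_6$.
\end{theorem}

The exception at $k=6$ comes from a parity obstruction that goes back to \cite{ET}. The exception at $k=8$ disappears when the balance is exact.

\begin{theorem}\label{thm:exact}
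For every $k\geq 7$ and all sufficiently large $n$, every completely balanced $k$-edge-coloring of $K_n$ contains a rainbow $C_6$.
\end{theorem}

We do not resolve the remaining case $k=6$, which is Problem~\ref{prob}(a) for $C_6$. Our last result gives a counterexample to Problem~\ref{prob}(b) with six edges and maximum degree two. For comparison, the smallest of the cliques mentioned above has $28$ edges.

\begin{theorem}\label{thm:triangles}
The graph $2K_3$ is $k$-forced if and only if $k\geq 9$. Moreover, for every $m\geq 1$ there is a completely balanced $7$-edge-coloring of $K_{8^m}$ with no rainbow $2K_3$.
\end{theorem}

\subsection{Organization of the paper}
In Section~\ref{sec:cycles} we show that the rainbow paths of length three between any two vertices give an approximate fractional Steiner triple system on the colors. We combine this with a pattern shared by many pairs of vertices to prove Theorem~\ref{thm:cycles}. In Section~\ref{sec:hexagon} we study such systems when their triples pairwise intersect, and deduce Theorems~\ref{thm:hexagon} and~\ref{thm:exact}. Theorem~\ref{thm:triangles} is proved in Section~\ref{sec:triangles}. The last section lists the questions that remain.

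\section{Proof of Theorem \ref{thm:cycles}}\label{sec:cycles}

\subsection{Preliminaries}
We denote a coloring by $\varphi$, its set of colors by $[k]$, and the neighborhood of a vertex $x$ in color $a$ by $N_a(x)$. Put $d=n/k$.

If $F$ is not $k$-forced, then there is a sequence of $k$-edge-colorings of $K_n$, with $n\to\infty$, which have no rainbow $F$ and satisfy $|N_a(x)|=(1+o(1))d$ uniformly in $a$ and $x$. We call a sequence with this degree property \emph{balanced}. We will always work with such a sequence and pass to subsequences freely. Vertices that we choose may depend on $n$, but sets of colors do not.

For vertices $x,y,z$ and colors $a,b,c$, not necessarily distinct, define
\begin{align*}
M_{xy}(a,b)&=d^{-1}\,|N_a(x)\cap N_b(y)|,\\
P_{xz}(a,b,c)&=d^{-2}\,\bigl|\{(v,w): v\in N_a(x),\ w\in N_b(v)\cap N_c(z)\}\bigr|.
\end{align*}
Every row and column of the $k\times k$ matrix $M_{xy}$ has sum $1+o(1)$, and
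\begin{equation}\label{eq:PM}
P_{xz}(a,b,c)=d^{-1}\sum_{w\in N_c(z)}M_{xw}(a,b).
\end{equation}
Given $x$ and $z$, we pass to a subsequence along which $P_{xz}$ converges. For a set $S$ of three colors, we then let $r_{xz}(S)$ be the average of $\lim P_{xz}(a,b,c)$ over the six orderings $(a,b,c)$ of $S$.

If $r_{xz}(S)>0$, there are $\Omega(n^2)$ walks $xvwz$ with color set $S$. For large $n$ we may therefore choose one for which $v$ and $w$ avoid any prescribed set of $O(1)$ vertices.

\begin{definition}
A \emph{near-Steiner weighting} on $[k]$ assigns a weight $r(S)\geq 0$ to each $3$-element set $S\subseteq[k]$ so that, writing $r(ab)=\sum_{S\supseteq\{a,b\}}r(S)$,
\begin{enumerate}
\item[(S1)] $r(ab)\leq 1$ for all distinct $a,b\in[k]$;
\item[(S2)] $\sum_{\{a,b\}\subseteq U}r(ab)\geq |U|(|U|-3)/2$ for all $U\subseteq[k]$.
\end{enumerate}
The sets of positive weight are called \emph{blocks}. The weighting is \emph{intersecting} if every two blocks intersect.
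\end{definition}

A related count, for the color sets of rainbow triangles in colorings with connected color classes, appears in the work of Leader and Tan \cite{LT}.

\begin{lemma}\label{lem:steiner}
In a balanced sequence, $r_{xz}$ is a near-Steiner weighting for any $x$ and $z$.
\end{lemma}
\begin{proof}
Let $P=\lim P_{xz}$ and $r=r_{xz}$. If the colors of any two edges of the walk $xvwz$ are prescribed, there are $(1+o(1))d^2$ choices for $(v,w)$. Hence $P$ sums to $1$ over any one coordinate when the other two are fixed.

For $a\neq b$ put $h(a,b)=\frac13\bigl(P(a,a,b)+P(a,b,a)+P(b,a,a)\bigr)$. Summing over the six ways of fixing one coordinate to be $a$ and another to be $b$ gives
\[r(ab)+h(a,b)+h(b,a)=1,\]
which implies (S1). Summing over the three ways of fixing two coordinates to be $a$ gives $\sum_{b\neq a}h(a,b)\leq 1$. Thus $\sum_{\{a,b\}\subseteq U}(1-r(ab))\leq |U|$, which is (S2).
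\end{proof}

For $U\subseteq [k]$ and $t\notin U$, the \emph{link} of $t$ on $U$ is the graph of pairs $\{a,b\}\subseteq U$ such that $\{a,b,t\}$ is a block. Each edge inherits the weight of its block. By (S1), the edges at any vertex of a link have total weight at most $1$. So the total weight of a link is at most $|U|/2$, and it is at most the size of any vertex cover of the link.

In an intersecting weighting, two edges from different links on $U$ must intersect. Consequently,
\begin{equation}\label{eq:links}
\text{if two links on $U$ are nonempty, then every link on $U$ has weight at most $2$.}
\end{equation}

\begin{lemma}\label{lem:avoid}
Let $r$ be a near-Steiner weighting on $[k]$.
\begin{enumerate}[(i)]
\item If $T\subseteq[k]$ and $k\geq 2|T|+4$, then some block is disjoint from $T$.
\item If $k\geq 9$, then there are two disjoint blocks.
\end{enumerate}
\end{lemma}
\begin{proof}
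Suppose that every block meets a set $T$, and let $U=[k]\setminus T$ and $u=|U|$. By (S2), the links on $U$ of the colors in $T$ have total weight at least $u(u-3)/2$.

Each of these links has weight at most $u/2$. So $u-3\leq |T|$, that is, $k\leq 2|T|+3$. This proves (i).

For (ii), suppose that $r$ is intersecting, and take $T$ to be a block, which exists by (i). By \eqref{eq:links}, the three links have total weight at most $\max\{u/2,6\}$. As $u\geq 6$, this is less than $u(u-3)/2$, a contradiction.
\end{proof}

Next we find a pattern that is shared by many pairs of vertices. A \emph{derangement} is a permutation without fixed points.

\begin{lemma}\label{lem:pattern}
In a balanced sequence with $k\geq 2$, after passing to a subsequence, there are a derangement $\pi$ of $[k]$ and a constant $\gamma>0$ such that $\Omega(n^2)$ pairs $(x,y)$ satisfy $M_{xy}(a,\pi(a))\geq\gamma$ for all $a\in[k]$.
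\end{lemma}
\begin{proof}
Choose $(x,y)$ uniformly at random, and let $t$ be the trace of $M_{xy}$. Counting monochromatic walks of length two by their middle vertex gives $\mathbb{E}\,t=1+o(1)$.

Let $A_a$ be the adjacency matrix of color $a$. Both $\mathbb{E}\,t^2$ and $\mathbb{E}\sum_{a,b}M_{xy}(a,b)^2$ are equal to $(nd)^{-2}\sum_{a,b}\operatorname{tr}(A_a^2A_b^2)$. Hence
\[\mathbb{E}\sum_{a,b}\Bigl(M_{xy}(a,b)-\frac1k\Bigr)^2=\mathbb{E}(t-1)^2+o(1).\]
We may assume that this quantity tends to a limit $\sigma$. If $\sigma=0$, then for almost all pairs every entry of $M_{xy}$ is at least $1/(2k)$, and any derangement will do.

Suppose that $\sigma>0$. Since $|t-1|\leq k$ for large $n$, we have
\[\mathbb{E}\max\{1-t,0\}=\tfrac12\,\mathbb{E}|t-1|+o(1)\geq \frac{\sigma}{2k}+o(1).\]
With $\delta=\sigma/(5k)$, it follows that at least $\delta n^2$ pairs have $t\leq 1-\delta$.

By compactness, the matrices $M_{xy}$ are uniformly within $o(1)$ of doubly stochastic matrices. By Birkhoff's theorem, every doubly stochastic matrix is a convex combination of permutation matrices. A permutation with a fixed point has trace at least $1$. So when $t\leq 1-\delta$, the derangements have total weight at least $\delta-o(1)$, and one of them has the required property with $\gamma=\delta/(2\cdot k!)$. By the pigeonhole principle, the same derangement works for $\Omega(n^2)$ pairs.
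\end{proof}

\subsection{Embedding the cycle}
We use the pairs from Lemma~\ref{lem:pattern} in the spirit of the absorption method. Each such pair can be joined by a path of length two whose colors are chosen only after the rest of the cycle is known.

For the negative statements we use the \emph{sum coloring} of an abelian group $\Gamma$. Split the vertices of $K_n$ into $|\Gamma|$ classes of nearly equal size, label the classes by the elements of $\Gamma$, and color each edge by the sum of the labels of its ends. This gives a balanced sequence with $|\Gamma|$ colors. The colors of any $2$-regular subgraph add up to an element of $2\Gamma$. For $\Gamma=\mathbb{Z}_2^j$, this is the obstruction used by Maamoun and Meyniel \cite{MM} for rainbow Hamilton paths.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Suppose first that $\ell+2=2^j\geq 8$, and take the sum coloring of $\mathbb{Z}_2^j$. The colors of any cycle add up to zero, and so do all the elements of the group. The two distinct colors missing from a rainbow $C_\ell$ would then add up to zero, which is impossible.

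Now let $k\geq \ell+3$ and consider a balanced sequence. If $\ell=3$, any block of $r_{xx}$ gives a rainbow triangle. If $\ell=6$, take distinct vertices $x,z$. By Lemma~\ref{lem:avoid}(ii), $r_{xz}$ has two disjoint blocks, and two internally disjoint paths with these color sets form a rainbow $C_6$. So assume that $\ell\notin\{3,6\}$. In particular $k\geq 7$.

Let $\pi$ be given by Lemma~\ref{lem:pattern}. Let $T_0$ consist of one color from each odd cycle of $\pi$. If $\pi$ has no odd cycle, let $T_0=\{a,\pi(a)\}$ for some $a$ instead. Then $s=|T_0|$ satisfies $1\leq s\leq k/3$. The colors outside $T_0$ split into $m=(k-s)/2\geq 3$ pairs of the form $\{a,\pi(a)\}$. Call this set of pairs $\mathcal{M}$.

Since $\ell-3\leq k-6=s+2(m-3)$ and $s\geq 1$, we can write
\[\ell=2j+\tau+3,\qquad\text{where } 0\leq j\leq m-3 \text{ and } 0\leq\tau\leq s.\]
We check that $k\geq 2\tau+4$. For $k\geq 12$ this follows from $s\leq k/3$. For $k=7,8,10,11$, the congruence $s\equiv k\pmod 2$ gives $s\leq 1,2,2,3$ respectively. For $k=9$ we have $\ell\leq 5$, so $\tau\leq 2$.

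The pairs from Lemma~\ref{lem:pattern} form a graph with $\Omega(n^2)$ edges, which contains a path $x_0x_1\dots x_j$. Fix $T\subseteq T_0$ with $|T|=\tau$. Starting at $x_j$ and using new vertices, greedily choose a path with $\tau$ edges and color set $T$. Let $z$ be its last vertex.

By Lemmas~\ref{lem:steiner} and~\ref{lem:avoid}(i), $r_{x_0z}$ has a block $S$ disjoint from $T$. Join $x_0$ to $z$ by a path of length three with color set $S$ and new inner vertices.

At least $m-3\geq j$ pairs of $\mathcal{M}$ are disjoint from $S$. Choose distinct such pairs $e_1,\dots,e_j$. For each $i\in[j]$ there are at least $\gamma d$ vertices $v$ with $\{\varphi(x_{i-1}v),\varphi(vx_i)\}=e_i$, so we can join $x_{i-1}$ to $x_i$ through a new one. The result is a rainbow cycle of length $2j+\tau+3=\ell$.
\end{proof}

\section{Proofs of Theorems \ref{thm:hexagon} and \ref{thm:exact}}\label{sec:hexagon}

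\subsection{Preliminaries}
Consider a balanced sequence with no rainbow $C_6$, and distinct vertices $x,z$. Then
\begin{equation}\label{eq:meet}
\text{every block of $r_{xz}$ meets the color set of every rainbow path $xvwz$.}
\end{equation}
Indeed, a block disjoint from that color set could be realized by a path avoiding $v$ and $w$, which would give a rainbow $C_6$. In particular, $r_{xz}$ is intersecting. We need the following facts about intersecting weightings on seven and eight colors.

\begin{lemma}\label{lem:seven}
Let $r$ be an intersecting near-Steiner weighting on $[7]$.
\begin{enumerate}[(i)]
\item The total weight of $r$ is at least $14/3$.
\item No set of two colors meets all blocks.
\item Suppose that every block avoiding $7$ also avoids $6$. Then no block contains $6$, and the blocks avoiding $7$ have total weight greater than $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
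Part (i) is (S2) with $U=[7]$.

If two colors meet all blocks, then by (S2) their links on the other five colors have total weight at least $5$. Each has weight at most $5/2$, so both have weight exactly $5/2$. This contradicts \eqref{eq:links} and proves (ii).

In (iii), a block containing $6$ has the form $\{a,6,7\}$. Every block avoiding $7$ would then contain $a$, contrary to (ii). So no block contains $6$. The blocks containing $7$ therefore have total weight at most $5/2$, and the others have total weight at least $14/3-5/2>2$.
\end{proof}

\begin{lemma}\label{lem:eight}
The blocks of an intersecting near-Steiner weighting on $[8]$ include the lines of a Fano plane on seven of the colors.
\end{lemma}
\begin{proof}
Take a block $\{t_1,t_2,t_3\}$. Let $L_i$ be the link of $t_i$ on the remaining five colors, and let $w_i$ be its weight, where $w_1\geq w_2\geq w_3$. By (S2), $w_1+w_2+w_3\geq 5$. As $w_1\leq 5/2$, two links are nonempty, and \eqref{eq:links} gives $w_1\leq 2$. Hence
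\[w_1\geq 5/3,\qquad w_2\geq 3/2,\qquad w_3\geq 1.\]

A link without two disjoint edges is a star, of weight at most $1$, or a triangle, of weight at most $3/2$. So $L_1$ has disjoint edges $ab$ and $cd$, and then $L_2\subseteq\{ac,ad,bc,bd\}$. This graph has no triangle, so $L_2$ also has two disjoint edges, say $ac$ and $bd$. It follows that $L_1\subseteq\{ab,cd,ad,bc\}$ and $L_3\subseteq\{ad,bc\}$.

Thus the eighth color $p$ lies on no edge of these links. A set $\{t_i,t_j,p\}$ is not a block either, because the third link is nonempty. So $p$ lies in no block. By (S1) and (S2) with $U=[8]$, at least $20$ of the $21$ pairs avoiding $p$ lie in a block.

No block contains $t_3$ together with $t_1$ or $t_2$, because both $L_1$ and $L_2$ have two disjoint edges. If $L_3$ had only one edge, then two of the pairs joining $t_3$ to $\{a,b,c,d\}$ would lie in no block. Hence $L_3=\{ad,bc\}$. The blocks
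\[t_1t_2t_3,\quad t_1ab,\quad t_1cd,\quad t_2ac,\quad t_2bd,\quad t_3ad,\quad t_3bc\]
form a Fano plane.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hexagon}}
For $k\leq 5$ there are too few colors. For $k=6$, the sum coloring of $\mathbb{Z}_6$ has no rainbow $C_6$, since $0+1+\dots+5$ is odd. The cases $k=8$ and $k\geq 9$ are covered by Theorem~\ref{thm:cycles}.

It remains to rule out a balanced sequence with seven colors and no rainbow $C_6$. Take a derangement $\pi$ and a pair $(x,y)$ of distinct vertices as in Lemma~\ref{lem:pattern}. Let $G$ be the graph on $[7]$ with edges $\{a,\pi(a)\}$.

Let $c$ be a color and let $z\in N_c(y)\setminus\{x\}$. For every edge $e$ of $G-c$ there is a rainbow path $xvyz$ with color set $e\cup\{c\}$. By \eqref{eq:meet},
\begin{equation}\label{eq:cover}
\text{every block of $r_{xz}$ avoiding $c$ is a vertex cover of $G-c$.}
\end{equation}

The cycle type of $\pi$ is $7$, $4+3$, $3+2+2$ or $5+2$. In each case below we label the colors, choose $z\in N_7(y)\setminus\{x\}$, and write $r=r_{xz}$.

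\medskip\noindent
\textit{\textbf{Case 1: $\pi$ has type $7$.}}\\
Let $G-7$ be the path $123456$. Its vertex covers of size three are $135$, $235$, $245$ and $246$. The first and the last are disjoint, so they are not both blocks. The first three contain $5$, and the last three contain $2$. By \eqref{eq:cover}, either $\{5,7\}$ or $\{2,7\}$ meets all blocks. This contradicts Lemma~\ref{lem:seven}(ii).

\medskip\noindent
\textit{\textbf{Case 2: $\pi$ has type $4+3$ or $3+2+2$.}}\\
Label the colors so that $G$ contains the triangle on $A=\{1,2,3\}$ and the edge $45$. By \eqref{eq:cover}, a block avoiding $7$ consists of two colors of $A$ and one of $\{4,5\}$. So Lemma~\ref{lem:seven}(iii) applies, and no block contains $6$.

By (S1), the blocks with two colors in $A$ have total weight at most $3$. The remaining blocks are among $457$, $a47$ and $a57$ with $a\in A$, and they have total weight at least $14/3-3>1$. Those containing both $5$ and $7$ have total weight at most $1$. Hence $a47$ is a block for some $a\in A$.

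Every block that avoids $7$ and contains $5$ must meet $a47$, so it contains $a$. By (S1), these blocks have total weight at most $1$. By symmetry, the same holds for the blocks that avoid $7$ and contain $4$. The blocks avoiding $7$ thus have total weight at most $2$, contradicting Lemma~\ref{lem:seven}(iii).

\medskip\noindent
\textit{\textbf{Case 3: $\pi$ has type $5+2$.}}\\
Let the $5$-cycle of $G$ be $12345$, and read its labels modulo $5$. By \eqref{eq:cover}, the blocks avoiding $7$ are among the five sets $D_i=\{i,i+1,i+3\}$. By Lemma~\ref{lem:seven}(iii), no block contains $6$, and $\sum_i r(D_i)>2$.

The sets $D_i$ and $D_{i+3}$ share two colors, so $r(D_i)+r(D_{i+3})\leq 1$. If some $D_i$ had weight zero, the other four would split into two such pairs and have total weight at most $2$. So all five sets are blocks. A block containing $7$ must meet all of them, and therefore has the form $\{i,i+1,7\}$.

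It follows that the link of $1$ on the other six colors is contained in the $5$-cycle $72435$. By symmetry, the link of every $c\in[5]$ is contained in a $5$-cycle through $7$.

Now also choose $z'\in N_6(y)\setminus\{x\}$ and write $r'=r_{xz'}$. The same argument with $6$ and $7$ exchanged shows that no block of $r'$ contains $7$.

For a vertex $w\notin\{z,z'\}$, put $c=\varphi(wz)$ and $c'=\varphi(wz')$. Call the entry $M_{xw}(a,b)$ \emph{negligible} if $\{a,b,c\}$ is a $3$-element set that is not a block of $r$, or if $\{a,b,c'\}$ is a $3$-element set that is not a block of $r'$. By \eqref{eq:PM}, the negligible entries have sum $o(n)$ over all $w$. Let $R(w)$ be the sum of the non-negligible entries $M_{xw}(a,b)$ with $a,b,c$ distinct. By \eqref{eq:PM} and Lemma~\ref{lem:seven}(i),
\begin{equation}\label{eq:28}
d^{-1}\sum_w R(w)=6\sum_S r(S)+o(1)\geq 28+o(1).
\end{equation}

We now bound $R(w)$ from above. If $c=6$, then $R(w)=0$. If $c=7$, only entries with $a,b\in[5]$ count, so $R(w)\leq 5+o(1)$.

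Let $c\in[5]$. The pairs $\{a,b\}$ that count are edges of a $5$-cycle through $7$. If $c'=7$, all of them contain $7$. If $c'\neq 7$, the only one that can contain $7$ is $\{7,c'\}$, so some edge of the $5$-cycle does not count. Either way, two colors meet all pairs that count. The corresponding entries lie in two rows and two columns of $M_{xw}$, so $R(w)\leq 4+o(1)$.

Each value of $c$ occurs for $(1+o(1))d$ vertices $w$. Hence $d^{-1}\sum_w R(w)\leq 5+5\cdot 4+o(1)=25+o(1)$, which contradicts \eqref{eq:28}. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
By Theorem~\ref{thm:hexagon}, only $k=8$ needs attention. Suppose that there are arbitrarily large completely balanced $8$-edge-colorings with no rainbow $C_6$. Write $D=(n-1)/8$.

\begin{claim}\label{cl:fano}
For large $n$ and any distinct $x,z$, there is a Fano plane on seven of the colors whose lines include the color set of every rainbow path $xvwz$.
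\end{claim}
\begin{proof}
Otherwise, choose a violating pair $x,z$ for infinitely many $n$. Pass to a subsequence on which the family of color sets of rainbow paths $xvwz$ is constant. By Lemma~\ref{lem:eight}, the blocks of $r_{xz}$ include a Fano plane, and by \eqref{eq:meet} every set in the family meets all its lines. Two points of a Fano plane meet five lines, and three non-collinear points meet six. So every set in the family is a line, a contradiction.
\end{proof}

Fix a large $n$. For distinct vertices $x,y$, let $G_{xy}$ be the graph on $[8]$ whose edges are the pairs $\{\varphi(xv),\varphi(yv)\}$, where $v\notin\{x,y\}$ and $\varphi(xv)\neq\varphi(yv)$. We say that $v$ \emph{witnesses} this edge. We call $x$ and $y$ \emph{twins} if $G_{xy}$ has no edges.

\begin{claim}\label{cl:matching}
Every $G_{xy}$ is a matching, and no $G_{xy}$ has exactly one edge.
\end{claim}
\begin{proof}
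Suppose that $G_{xy}$ has distinct edges $ab$ and $ab'$, witnessed by $v$ and $v'$. Choose $c\notin\{a,b,b'\}$ and $z\in N_c(y)\setminus\{x,v,v'\}$. The paths $xvyz$ and $xv'yz$ are rainbow, and their color sets share exactly two colors. This contradicts Claim~\ref{cl:fano}.

Suppose next that $ab$ is the only edge of $G_{xy}$, with $\varphi(xv)=a$ and $\varphi(yv)=b$. Choose $c\notin\{a,b,\varphi(xy)\}$ and $w\in N_c(v)$. Then $ac\in G_{xw}$ and $bc\in G_{yw}$.

By complete balance, $x$ and $w$ have equally many neighbors in color $c$ outside $\{x,w\}$. Since $v\in N_c(w)\setminus N_c(x)$, there is a vertex $v'\notin\{x,w\}$ with $\varphi(xv')=c\neq\varphi(wv')$. As $G_{xw}$ is a matching, $\varphi(wv')=a$.

We have $v'\neq y$ by the choice of $c$, and $\varphi(yv')=c$ because $c$ is isolated in $G_{xy}$. So $G_{yw}$ contains both $ac$ and $bc$, a contradiction.
\end{proof}

\begin{claim}\label{cl:twins}
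For any distinct $x,z$, every vertex of $N_{\varphi(xz)}(z)$ other than $x$ is a twin of $x$.
\end{claim}
\begin{proof}
Let $p$ be the color outside the Fano plane of Claim~\ref{cl:fano}, and let $y\in N_p(z)\setminus\{x\}$. If $G_{xy}$ had an edge avoiding $p$, its witness $v$ would differ from $z$, and $xvyz$ would be a rainbow path using $p$. So every edge of $G_{xy}$ contains $p$. By Claim~\ref{cl:matching}, $G_{xy}$ has no edges. Thus every such $y$ is a twin of $x$, and in particular $\varphi(xz)=\varphi(yz)=p$.
\end{proof}

Fix a vertex $x$, and let $X$ consist of $x$ and its twins. Some vertex $z$ lies outside $X$, as otherwise all edges at any vertex $v\neq x$ would have color $\varphi(xv)$. All edges from $z$ to $X$ have color $\varphi(xz)$. Together with Claim~\ref{cl:twins}, this gives $X=N_{\varphi(xz)}(z)$, so $|X|=D$.

Now pick $y\in X\setminus\{x\}$. Claim~\ref{cl:twins} for the pair $x,y$ shows that $X$ contains the $D$ vertices of $N_{\varphi(xy)}(y)$. It also contains $y$, so $|X|\geq D+1$. This contradiction completes the proof. \qed

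\section{Two disjoint triangles}\label{sec:triangles}
Our seven-color construction is an iterated lexicographic product. This operation was applied to Problem~\ref{prob} by Axenovich and Clemen \cite{AC}.

\begin{proof}[Proof of Theorem \ref{thm:triangles}]
Let $k\geq 9$ and consider a balanced sequence. The average of $P_{xx}$ over all vertices $x$ sums to $1+o(1)$ over any one coordinate. As in the proof of Lemma~\ref{lem:steiner}, a subsequential limit of this average defines a near-Steiner weighting. By Lemma~\ref{lem:avoid}(ii), it has two disjoint blocks. Each is the color set of $\Omega(n^3)$ triangles, so we can choose two vertex-disjoint triangles with these color sets.

For $k\leq 5$ there are too few colors. For $k=6$, the sum coloring of $\mathbb{Z}_6$ has no rainbow $2K_3$, again because $0+1+\dots+5$ is odd.

For $k=8$, take the sum coloring of $\mathbb{Z}_2^3$. The vertices of a rainbow triangle have distinct labels, so its colors are three nonzero vectors with sum zero. Such triples are the lines of a Fano plane, and any two of them intersect. Hence there is no rainbow $2K_3$.

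For $k=7$, take the vertex set $(\mathbb{Z}_2^3)^m$. Color the edge $uv$ by $u_i+v_i$, where $i$ is the first coordinate in which $u$ and $v$ differ. Every vertex has $(8^m-1)/7$ edges of each nonzero color, so the coloring is completely balanced.

Given a triangle, consider the first coordinate in which its vertices are not all equal. If two of them agree there, the triangle has two edges of the same color. Otherwise its colors are three nonzero vectors with sum zero. So once more any two rainbow triangles share a color.
\end{proof}

\section{Discussion}
Problem~\ref{prob}(a) remains open for $C_6$ and $2K_3$. Theorem~\ref{thm:exact} shows that exact balance destroys the obstruction coming from $\mathbb{Z}_2^3$, and we expect the same for the parity obstruction with six colors. The difficulty is that six colors admit many more intersecting near-Steiner weightings than seven or eight do.

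For a cycle $C_\ell$, Theorem~\ref{thm:cycles} leaves only the three values $k\in\{\ell,\ell+1,\ell+2\}$ to be considered. Our proof needs three spare colors because the closing path may meet three different pairs of $\mathcal{M}$. It would be interesting to know whether $C_\ell$ is $(\ell+2)$-forced whenever $\ell+2$ is not a power of two.

Finally, we do not know whether $K_4$, the third graph singled out by Erd\H{o}s and Tuza, is $7$-forced.

\end{document}
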